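\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\HJ}{\mathcal{H}}
\newcommand{\Dc}{\mathcal{D}}

\begin{document}

\title{The Teleparallel Lagrangian and the General Solution of its Covariant Hamilton-Jacobi Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We integrate the covariant Hamilton-Jacobi equations of the Teleparallel Equivalent of General Relativity (TEGR), coupled to scalar fields, in any dimension $D\geq3$ and with no choice of gauge or foliation. The general solution is given by a flat Lorentz connection and a Lorentz-vector superpotential. Every space-time that it describes is conformally flat, and in vacuum one obtains exactly the space-times of constant curvature. In vacuum and four dimensions, the Weyl tensor obstructs the equations already at second order. We also show that the canonical Hamilton-Jacobi equations, without the time gauge, have no real local solution.
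\end{abstract}

\section{Introduction}

Gauge theories are described by singular Lagrangians, and the usual tool for their study is Dirac's Hamiltonian method \cite{Di}. A second tool comes from Carath\'eodory's equivalent Lagrangians \cite{Ca}. It turns the constraints into a system of Hamilton-Jacobi equations, whose integrability conditions take the place of Dirac's consistency conditions \cite{Gu,BPV}.

In field theory this idea has two versions. In the canonical one a time coordinate is selected, and the principal function is a functional of the fields on a hypersurface. In the covariant one, due to De Donder and Weyl \cite{DD,We,Ka}, the principal function is replaced by a vector density which depends on the point and on the values of the fields. The covariant version has been applied to gauge fields \cite{vR,PBKK} and to gravity in metric variables \cite{DD,Ho}. In either version, once the equations are written, it remains to find their solutions and the field configurations that these describe.

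For the Teleparallel Equivalent of General Relativity (TEGR), the constraints are known from Dirac's method \cite{M94,MR01,FG}. Pimentel, Pompeia, da Rocha-Neto and Teixeira \cite{PPRT} recovered them from the canonical Hamilton-Jacobi integrability conditions, in Schwinger's time gauge, and the gauge condition was later removed \cite{PPR}. The covariant Hamiltonian formulation is developed in \cite{Kan,CP}. The covariant Hamilton-Jacobi equation was obtained by Pietrzyk and Barbachoux \cite{PB}, who proposed it as a description of the classical solutions and as a test for the classical limit of precanonical quantization. These works derive the equations or their constraint structure. To our knowledge the solutions have not been determined.

Here we pass from the integrability conditions to the integration itself. We find all the solutions of the covariant equations, for $D\geq3$ and with an arbitrary sigma model as source (Theorem 1), and the fields that they describe (Theorem 2). The answer is very restrictive: for $D\geq4$ no space-time with a nonzero Weyl tensor occurs. For $D=4$, in vacuum, this remains true if the equation is only required to hold to second order around the given tetrad (Theorem 3). For the canonical equations of \cite{PPRT,PPR} we prove that no solution is local (Theorem 4). We begin with the Lagrangian, then recall the formalism and apply it, and close with some remarks.

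\section{The Lagrangian of TEGR}

We work in dimension $D\geq3$, with $\eta_{ab}=\mathrm{diag}(-1,1,\dots,1)$ and $16\pi G=1$. Latin indices $a,b,\dots$ are Lorentz indices and Greek ones are space-time indices. All functions are real and smooth. The tetrad is $e^a=e^a{}_\mu dx^\mu$, with inverse $E_a{}^\mu$ and determinant $e>0$, and its torsion is $T^a=de^a$. The Lagrangian density is
\begin{equation}
L=-e\,\Sigma^{abc}T_{abc}-e\Big(\tfrac12G_{IJ}(\phi)\,g^{\mu\nu}\partial_\mu\phi^I\partial_\nu\phi^J+V(\phi)\Big),
\label{L}
\end{equation}
where
\[
\Sigma^{abc}T_{abc}=\tfrac14T^{abc}T_{abc}+\tfrac12T^{abc}T_{bac}-T^aT_a,\qquad T_b=T^a{}_{ab},
\]
and $G_{IJ}$ is positive definite. By \emph{vacuum} we mean that there are no scalar fields and $V=2\Lambda$.

We identify densities with $D$-forms and vector densities with $(D-1)$-forms. Let $\epsilon=e^0\wedge\dots\wedge e^{D-1}$, and put $\epsilon_a=\iota_a\epsilon$, $\epsilon_{ab}=\iota_b\epsilon_a$, $\epsilon_{abc}=\iota_c\epsilon_{ab}$, where $\iota_a$ is the contraction with $E_a$. For one-forms $\kappa^{ab}=-\kappa^{ba}=\kappa_c{}^{ab}e^c$ define
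\begin{equation}
Q(\kappa)=\kappa^a{}_c\wedge\kappa^{cb}\wedge\epsilon_{ab}=\big(\kappa_{bac}\kappa^{abc}-w_aw^a\big)\epsilon,\qquad w^a(\kappa)=\kappa_b{}^{ba},
\label{Q}
\end{equation}
and let $Q(\kappa,\kappa')$ be the associated symmetric bilinear form. Let $\omega^{ab}$ be the Levi-Civita connection, so that $T^a=-\omega^a{}_b\wedge e^b$. The identity behind the equivalence with General Relativity \cite{M94,M13} reads
\begin{equation}
-e\,\Sigma^{abc}T_{abc}=-Q(\omega)=R\,\epsilon-d(\omega^{ab}\wedge\epsilon_{ab}).
\label{EH}
\end{equation}

Let now $A^{ab}$ be any Lorentz connection, with curvature $R^{ab}(A)$. From $d\epsilon_{ab}=T^c\wedge\epsilon_{abc}=\omega^c{}_a\wedge\epsilon_{cb}+\omega^c{}_b\wedge\epsilon_{ac}$ we get
\begin{equation}
A^{ab}\wedge d\epsilon_{ab}=T^c\wedge A^{ab}\wedge\epsilon_{abc}=-2Q(\omega,A),
\label{pair}
\end{equation}
and therefore
\begin{equation}
-Q(\omega)+d(A^{ab}\wedge\epsilon_{ab})=R^{ab}(A)\wedge\epsilon_{ab}-Q(\omega-A).
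\label{pal}
\end{equation}

The covariant momenta are $p^{\mu\nu}{}_c=\partial L/\partial(\partial_\mu e^c{}_\nu)$ and $p^\mu_I=\partial L/\partial(\partial_\mu\phi^I)$. Since $L$ contains the derivatives of the tetrad only through the torsion, it is singular, with primary constraints $p^{\mu\nu}{}_c+p^{\nu\mu}{}_c=0$. We use the frame components
\begin{equation}
P^{ab}{}_c=e^{-1}e^a{}_\mu e^b{}_\nu\,p^{\mu\nu}{}_c,\qquad P^b=P^{ab}{}_a,\qquad P^a_I=e^{-1}e^a{}_\mu\,p^\mu_I .
\label{P}
\end{equation}
By (\ref{pair}), a variation of the torsion at fixed tetrad gives $\delta L=\delta T^c\wedge\omega^{ab}\wedge\epsilon_{abc}$. Hence, with $w=w(\omega)$,
\[
P^{ab}{}_c=2\big(\omega_c{}^{ab}-\delta^a_cw^b+\delta^b_cw^a\big),\qquad P^b=-2(D-2)w^b .
\]
These relations can be solved for $\omega$, so there are no other primary constraints. Substituting in (\ref{Q}) we find the covariant Hamiltonian $H=K(p)+eV$, where
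\begin{equation}
K=\frac e4\Big(\frac{P_aP^a}{D-2}-P_{abc}P^{cba}\Big)-\frac e2\,G^{IJ}P^a_IP_{Ja}.
\label{K}
\end{equation}
When $p$ is expressed through the velocities, $L=K(p)-eV$.

\section{The Hamilton-Jacobi Formalism}

We summarize the covariant formalism, referring to \cite{We,Ka} for details. Write $\psi^A$ for all the fields. Given a vector density $S^\mu(x,\psi)$, that is, a $(D-1)$-form $S$, the equivalent Lagrangian is
\[
L'=L-dS=L-\partial_\mu S^\mu-\frac{\partial S^\mu}{\partial\psi^A}\,\partial_\mu\psi^A ,
\]
where $\partial_\mu S^\mu$ is taken at fixed $\psi$. One requires that, at each point of an open set of the variables $(x,\psi)$, there be velocities for which $L'$ is stationary and equal to zero.

Stationarity means
\begin{equation}
p^\mu_A=\frac{\partial S^\mu}{\partial\psi^A}.
\label{emb}
\end{equation}
This can be solved for the velocities if and only if the right side obeys the primary constraints. In that case, completing the square,
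\begin{equation}
L'=K\Big(p-\frac{\partial S}{\partial\psi}\Big)-\HJ,\qquad
\HJ=\partial_\mu S^\mu+K\Big(\frac{\partial S}{\partial\psi}\Big)+eV .
\label{sq}
\end{equation}
The Hamilton-Jacobi equations of TEGR are thus
\begin{equation}
\frac{\partial S^\mu}{\partial e^a{}_\nu}+\frac{\partial S^\nu}{\partial e^a{}_\mu}=0,
\label{HJ1}
\end{equation}
\begin{equation}
\HJ=0.
\label{HJ2}
\end{equation}
A field configuration which satisfies (\ref{emb}) is said to be \emph{embedded} in $S$. If $S$ solves (\ref{HJ1}) and (\ref{HJ2}), then $L'$ vanishes to second order on such a configuration, which is therefore a solution of the field equations.

In vacuum with $\Lambda=0$, Eq.~(\ref{HJ2}) is the equation of \cite{PB}. Eq.~(\ref{HJ1}) is not listed separately there, but it is the condition for (\ref{emb}) to be solvable, and its analogue is part of the Hamilton-Jacobi system of the Maxwell field \cite{vR,Ho,PBKK}. If it fails, $L'$ is a nonconstant affine function of $\partial_{(\mu}e^a{}_{\nu)}$ and has no stationary point.

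\subsection{The general solution in the teleparallel case}

The analysis is local, so we take the domain of $S$ to be a product of balls in $x$, $e^a{}_\mu$ and $\phi$. We write $\partial_I=\partial/\partial\phi^I$.

Eq.~(\ref{HJ1}) is integrated in the same way as Killing's equation in flat space. It implies that the derivative
\[
\frac{\partial^kS^\mu}{\partial e^{a_1}{}_{\nu_1}\cdots\partial e^{a_k}{}_{\nu_k}}
\]
changes sign when $\mu$ is exchanged with any $\nu_i$. The derivative is then totally antisymmetric in its $k+1$ Greek indices, and vanishes for $k\geq D$. As derivatives commute, it is also totally antisymmetric in the Latin indices. Consequently
\begin{equation}
S=\sum_{k=0}^{D-1}S_k,\qquad
S_k^\mu=\frac1{k!}\,s^{\mu\nu_1\dots\nu_k}_{a_1\dots a_k}(x,\phi)\,e^{a_1}{}_{\nu_1}\cdots e^{a_k}{}_{\nu_k},
\label{poly}
\end{equation}
with $s$ antisymmetric in each group of indices. Conversely, (\ref{poly}) solves (\ref{HJ1}). In the language of forms, $S$ is a polynomial in the $e^a$ under the exterior product. Polynomials of this type are familiar from the theory of null Lagrangians \cite{BCO}.

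By (\ref{P}) and (\ref{K}), $e\HJ$ is now a polynomial in the tetrad, so (\ref{HJ2}) holds for every tetrad. Let $K(S_k,S_l)$ be the bilinear form of (\ref{K}), evaluated on the momenta (\ref{emb}) of $S_k$ and $S_l$. It is homogeneous of degree $k+l+2-D$ in the tetrad. Separating the degrees in (\ref{HJ2}) we obtain, for every integer $m$,
\begin{equation}
\partial_\mu S_m^\mu+\sum_{k+l=m+D-2}K(S_k,S_l)+\delta_{mD}\,eV=0,
\label{deg}
\end{equation}
where $S_m=0$ unless $0\leq m\leq D-1$.

The form $K$ is indefinite, so $K(S_k,S_k)=0$ at a single tetrad says little. However, (\ref{deg}) holds for all tetrads, and $K$ acquires a sign when the tetrad is stretched along spacelike directions. This is the central point of the argument.

\begin{lemma}
Let $0\leq k\leq D-2$. Suppose that, at a point $(x,\phi)$, the function $K(S_k,S_k)$ is a polynomial in the tetrad of degree at most $k$. Then $\partial_IS_k=0$ at that point. If $1\leq k\leq D-3$, then also $S_k=0$ there.
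\end{lemma}

\noindent\textit{Proof.}
Fix distinct indices $\mu_0,\dots,\mu_k$, and put $\chi_{a_1\dots a_k}=s^{\mu_0\dots\mu_k}_{a_1\dots a_k}$. Let $U$ be a spacelike subspace of dimension $k+1$ of the internal Minkowski space. It exists because $k+1\leq D-1$.

Choose a tetrad whose columns $e^a{}_{\mu_0},\dots,e^a{}_{\mu_k}$ are $t$ times an orthonormal basis of $U$. Take for the remaining columns a fixed orthonormal basis of $U^\perp$, oriented so that $e=t^{k+1}$. As $t\to\infty$,
\begin{equation}
e^{-1}\,e^{b_0}{}_{\nu_0}\cdots e^{b_k}{}_{\nu_k}\,s^{\nu_0\dots\nu_k}_{a_1\dots a_k}\;\longrightarrow\;\varepsilon^{b_0\dots b_k}\,\chi_{a_1\dots a_k},
\label{lim}
\end{equation}
where $\varepsilon$ is the unit volume element of $U$. Define $u\in U$ by requiring that $\chi_{a_1\dots a_k}=u^b\varepsilon_{ba_1\dots a_k}$ on $U$.

The momenta $P^{ab}{}_c$ and $P_I^a$ of $S_k$ are contractions of the left side of (\ref{lim}) and of its derivative $\partial_I$. In the limit they vanish when an upper index is orthogonal to $U$. For indices in $U$ we get
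\[
P^{ab}{}_c\to u^a\delta^b_c-u^b\delta^a_c,\qquad P^b\to-k\,u^b,\qquad P^a_I\to\partial_Iu^a .
\]
The components of $P^{ab}{}_c$ with $c$ orthogonal to $U$ do not contribute to the limit of (\ref{K}), since in $P_{abc}P^{cba}$ the index $c$ is also the first index of the second factor. Hence $P_{abc}P^{cba}\to k|u|^2$, and
\begin{equation}
\lim_{t\to\infty}\frac{K(S_k,S_k)}{e}=-\frac{k(D-2-k)}{4(D-2)}\,|u|^2-\frac12\,G^{IJ}\partial_Iu\cdot\partial_Ju .
\label{sign}
\end{equation}

By hypothesis $K(S_k,S_k)/e=O(t^{-1})$, so the limit is zero. Both terms in (\ref{sign}) are nonpositive because $U$ is spacelike. Thus $\partial_Iu=0$, and $u=0$ if $1\leq k\leq D-3$. This means that $\partial_I\chi$, and in the second case $\chi$, vanishes on every such $U$.

Any $k$ vectors spanning a spacelike $k$-plane lie in some $U$, and these $k$-tuples form a nonempty open set. A multilinear form which vanishes on an open set is zero. Since $\mu_0,\dots,\mu_k$ were arbitrary, the lemma follows. \hfill$\Box$

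\medskip

We now go through (\ref{deg}) in increasing degree. For $m=2-D$ it says that $K(S_0,S_0)=0$. By the lemma, $S_0$ does not depend on $\phi$. It then has no momenta and drops out of $K$.

Next let $1\leq k\leq D-2$, and suppose that $S_l=0$ for $1\leq l<k$. For $m=2k+2-D$, Eq.~(\ref{deg}) reduces to
\[
K(S_k,S_k)=-\partial_\mu S^\mu_m .
\]
Here $m\leq k$, so the lemma applies. By induction $S_1=\dots=S_{D-3}=0$, and $S_{D-2}$ does not depend on $\phi$. Dualizing the indices of the two highest terms of (\ref{poly}), we can write
\begin{equation}
S=\alpha-A^{ab}\wedge\epsilon_{ab}+v^a\epsilon_a .
\label{S}
\end{equation}
The $(D-1)$-form $\alpha$ and the one-forms $A^{ab}=-A^{ba}$ depend only on $x$, and $v^a=v^a(x,\phi)$.

It remains to substitute (\ref{S}) in the equations. Put
\[
\kappa=\omega-A,\qquad \Dc v^a=\partial_\mu v^a\,dx^\mu+A^a{}_bv^b,\qquad B^{ab}=\frac{e^av^b-e^bv^a}{2(D-2)} ,
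\]
with $\partial_\mu$ taken at fixed $\phi$. Since $d\epsilon_a=\omega^c{}_a\wedge\epsilon_c$,
\[
d(v^a\epsilon_a)=\big(\Dc v^a+\partial_Iv^a\,d\phi^I\big)\wedge\epsilon_a+v_aw^a(\kappa)\,\epsilon .
\]
From (\ref{Q}) we also have
\[
v_aw^a(\kappa)\,\epsilon=-2Q(\kappa,B),\qquad Q(B)=-\frac{D-1}{4(D-2)}\,v_av^a\,\epsilon .
\]
Using (\ref{pal}) and completing the squares, we arrive at
\begin{equation}
L'=-Q(\omega-A-B)-\tfrac12G_{IJ}Y^I_aY^{Ja}\,\epsilon-\HJ ,
\label{Lp}
\end{equation}
where $Y^I_a=E_a{}^\mu\partial_\mu\phi^I+G^{IJ}\partial_Jv_a$ and
\begin{align*}
\HJ={}&d\alpha-R^{ab}(A)\wedge\epsilon_{ab}+\Dc v^a\wedge\epsilon_a\\
&+\Big(V-\tfrac12G^{IJ}\partial_Iv^a\partial_Jv_a+\frac{D-1}{4(D-2)}\,v_av^a\Big)\epsilon .
\end{align*}

The four terms of $\HJ$ have the distinct degrees $0$, $D-2$, $D-1$ and $D$ in the tetrad, so each one must vanish. The second and third are $-eR^{ab}{}_{\mu\nu}(A)E_a{}^\mu E_b{}^\nu$ and $eE_a{}^\mu\Dc_\mu v^a$. They vanish for all tetrads only if $R^{ab}(A)=0$ and $\Dc v^a=0$. On a ball these two conditions give $A=\lambda^{-1}d\lambda$ and $v=\lambda^{-1}\hat v(\phi)$, for some Lorentz transformation $\lambda(x)$. We have proved the following.

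\begin{theorem}
Let $D\geq3$. Locally, the solutions of (\ref{HJ1}) and (\ref{HJ2}) are exactly the forms
\[
S=\alpha-(\lambda^{-1}d\lambda)^{ab}\wedge\epsilon_{ab}+(\lambda^{-1}\hat v)^a\,\epsilon_a ,
\]
where $\alpha(x)$ is a closed $(D-1)$-form, $\lambda(x)\in SO(1,D-1)$ is arbitrary, and the Lorentz vector $\hat v^a(\phi)$ satisfies
\begin{equation}
V=\frac12\,G^{IJ}\,\partial_I\hat v^a\,\partial_J\hat v_a-\frac{D-1}{4(D-2)}\,\hat v^a\hat v_a .
\label{sup}
\end{equation}
\end{theorem}

If $\hat v^a$ is a function $W(\phi)$ times a constant unit vector, (\ref{sup}) is the known superpotential equation for flat cosmologies or flat domain walls, according as the vector is timelike or spacelike \cite{SB,ST}. Superpotentials with several components have been used for curved walls \cite{FNSS}. In those works the form of the space-time is assumed. Theorem 1 assumes no symmetry, and shows that there are no other solutions.

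\subsection{The embedded space-times}

According to (\ref{Lp}), a configuration is embedded in $S$ if and only if $\omega=A+B$ and $Y^I_a=0$. In terms of the rotated tetrad $\hat e=\lambda e$ these conditions are
\begin{equation}
d\hat e^a=\sigma\wedge\hat e^a,\qquad d\phi^I=-G^{IJ}\partial_J\hat v_a\,\hat e^a,\qquad \sigma=\frac{\hat v_a\hat e^a}{2(D-2)} .
\label{flow}
\end{equation}
The one-form $\sigma$ is closed, because
\[
2(D-2)\,d\sigma=-G^{IJ}\partial_I\hat v_a\,\partial_J\hat v_b\;\hat e^b\wedge\hat e^a+2(D-2)\,\sigma\wedge\sigma=0 .
\]
Write locally $\sigma=-d\rho/\rho$, with $\rho>0$. Then $d(\rho\,\hat e^a)=0$, so there are coordinates $y^a$ in which (\ref{flow}) becomes
\begin{equation}
\hat e^a=\frac{dy^a}{\rho},\qquad
\frac{\partial\rho}{\partial y^a}=-\frac{\hat v_a(\phi)}{2(D-2)},\qquad
\rho\,\frac{\partial\phi^I}{\partial y^a}=-G^{IJ}\partial_J\hat v_a(\phi).
\label{conf}
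\end{equation}
In particular the metric is $\rho^{-2}\eta_{ab}\,dy^ady^b$.

In vacuum $\hat v$ is constant and $\rho$ is an affine function. The metric then has constant curvature, equal by (\ref{sup}) to
\[
-\eta^{ab}\,\partial_a\rho\,\partial_b\rho=\frac{2\Lambda}{(D-1)(D-2)} .
\]
Conversely, any Lorentzian metric with this constant curvature can be written locally in this way. Any tetrad for it differs from $dy^a/\rho$ by a Lorentz transformation $\lambda(x)$, which is proper after reflecting one coordinate if necessary. This gives the next result.

\begin{theorem}
The configurations embedded in solutions of (\ref{HJ1}) and (\ref{HJ2}) are locally those given by (\ref{sup}) and (\ref{conf}), up to a local Lorentz transformation. All of them are conformally flat. In vacuum, a tetrad field can be locally embedded if and only if its metric has constant curvature $2\Lambda/[(D-1)(D-2)]$.
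\end{theorem}

For $D=3$ the covariant equations therefore describe every vacuum solution. For $D\geq4$ they describe no open region of the Schwarzschild or Kerr space-times, nor of any other solution whose Weyl tensor is nonzero there.

\subsection{Approximate solutions in four dimensions}

One may hope to avoid this conclusion by solving (\ref{HJ2}) only approximately, near a given tetrad field $\bar e^a$. The first order reproduces the field equations, and the second order is the one that governs small fluctuations. We now show that the second order is already impossible.

Take $D=4$, in vacuum, and put $h^a=e^a-\bar e^a$. Suppose that $S$ satisfies (\ref{HJ1}) near $\bar e$, that $\bar e$ satisfies (\ref{emb}), and that $\HJ=O(|h|^3)$. Bars denote quantities computed from $\bar e$, and $\Dc$ is now the exterior covariant derivative of $\bar\omega$.

By (\ref{pair}), the form $-\bar\omega^{ab}\wedge\epsilon_{ab}$ has at $e=\bar e$ the same momenta as the field $\bar e$. Its difference with $S$ is therefore an exterior polynomial in $h$ with no linear term:
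\[
S=-\bar\omega^{ab}\wedge\epsilon_{ab}+\alpha+\tfrac12C_{ab}\wedge h^a\wedge h^b+O(h^3),
\]
where $C_{ab}=-C_{ba}=C_{dab}\,\bar e^d$. Since $\Dc h^a=\Dc e^a$, Eq.~(\ref{pal}) gives
\begin{align*}
L'={}&-Q(\omega-\bar\omega)-\Dc e^a\wedge\pi_a+\bar R^{ab}\wedge\epsilon_{ab}-2\Lambda\epsilon\\
&-d\alpha-\tfrac12\Dc C_{ab}\wedge h^a\wedge h^b+O(h^3),
\end{align*}
with $\pi_a=-C_{ab}\wedge h^b+O(h^2)$ and a remainder free of velocities.

Now $Q(\omega-\bar\omega)$ is the same function of $\Dc e^a$ as $Q(\omega)$ is of $T^a$. The stationary value of the first two terms is thus $-K(\pi)$, where the momenta are defined by $e^a\wedge e^b\wedge\pi_c=P^{ab}{}_c\,\epsilon$. The part of $\HJ$ linear in $h$ is
\[
-\bar R^{ab}\wedge h^c\wedge\bar\epsilon_{abc}+2\Lambda\,h^c\wedge\bar\epsilon_c ,
\]
and its vanishing is Einstein's equation for $\bar e$. The quadratic part gives, for all $h$,
\begin{equation}
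K(C\wedge h)+\tfrac12\big(\Dc C_{ab}+2\Lambda\bar\epsilon_{ab}-\varepsilon_{abcd}\bar R^{cd}\big)\wedge h^a\wedge h^b=0 .
\label{ric}
\end{equation}
Here $\varepsilon_{0123}=1$, and $K$ is evaluated at $\bar e$.

Choose first $h^a=u^a\xi$, with $\xi$ a unit timelike one-form. Then $h^a\wedge h^b=0$ and only $K$ survives. Put $c_{da}=C_{dab}u^b$ and $X_{da}=c_{(da)}$. In a frame with $\xi=\bar e^0$ the nonzero momenta are $P^{ij}{}_a=\pm\varepsilon^{ijk}c_{ka}$, with $i,j,k=1,2,3$. Therefore
\[
P_aP^a=c_{ij}c_{ij}-c_{ij}c_{ji},\qquad P_{abc}P^{cba}=c_{ij}c_{ij}-(c_{ii})^2 .
\]
Introducing $Z=(\mathrm{tr}X)X-X^2$, where traces and products are taken with $\eta$, we find
\[
\frac{4K}{\bar e}=(X_{ii})^2-X_{ij}X_{ij}=\big(2Z_{ab}-\eta_{ab}\,\mathrm{tr}Z\big)\xi^a\xi^b .
\]
This vanishes for every timelike $\xi$, so $2Z=\eta\,\mathrm{tr}Z$. Taking the trace we obtain $Z=0$, that is,
\[
X^2=(\mathrm{tr}X)\,X .
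\]

If $\mathrm{tr}X\neq0$, then $X/\mathrm{tr}X$ is a projector of trace one. If $\mathrm{tr}X=0$, then $X^2=0$ and the image of $X$ is totally null, so its dimension is at most one in Lorentzian signature. In both cases $X$ has rank at most one.

This holds for all $u$, and $X$ is linear in $u$. A combination $\pm\ell_a\ell_b\pm\ell'_a\ell'_b$ with independent $\ell,\ell'$ has rank two. Hence $X_{da}=f(u)\,\ell_d\ell_a$ for one covector $\ell$ and a linear function $f$. But
\[
f(u)\,(\ell_au^a)^2=C_{dab}\,u^du^au^b=0
\]
for all $u$, so $X=0$. It follows that $C_{dab}$ is totally antisymmetric, $C_{dab}=\varepsilon_{dabc}z^c$ for a vector field $z$.

Return to (\ref{ric}) with arbitrary $h^a=h^a{}_b\bar e^b$, and consider the four-index tensor which defines this quadratic form. The terms containing $C$ or $\Lambda$ have an even number of symbols $\varepsilon$, which can be eliminated in favour of $\eta$. They are then built from $\eta$ and at most one of the two-index tensors $z_az_b$, $\bar\nabla_az_b$. Each of them contains a factor $\eta$ with two free indices, and so has no totally traceless part.

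The remaining term is a nonzero multiple of the double dual of the Riemann tensor. Its totally traceless part is a nonzero multiple of the Weyl tensor, which must therefore vanish. Together with Einstein's equation and Theorem 2, this proves:

\begin{theorem}
Let $D=4$, in vacuum. A tetrad field $\bar e$ satisfies (\ref{emb}) locally, for some $S$ obeying (\ref{HJ1}) and $\HJ=O(|e-\bar e|^3)$, if and only if its metric has constant curvature $\Lambda/3$.
\end{theorem}

\subsection{The canonical equations without time gauge}

Finally we consider the canonical equations of \cite{PPRT,PPR}, in vacuum, for any $D\geq3$ and with compact spatial slices without boundary. Now $i,j,\dots=1,\dots,D-1$ are spatial coordinate indices. Let $q_{ij}=e^a{}_ie_{aj}$ and $q=\det q_{ij}$, and write $e^a{}_0=Nn^a+N^ie^a{}_i$. The unit timelike vector $n^a$ is orthogonal to the $e^a{}_i$ and is a function of them.

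The relation with the metric formulation is given by a boundary term of a kind well known in tetrad gravity (see, for instance, \cite{OS}). We derive it for completeness. The expansion of the normal is
\[
\theta=q^{ij}e_{aj}\,\partial_in^a+\omega_b{}^{ba}n_a ,
\]
and the time component of $\omega^{ab}\wedge\epsilon_{ab}$ is $2\sqrt q\,\omega_b{}^{ba}n_a$. Up to a spatial divergence, $e(R-2\Lambda)$ is the ADM Lagrangian plus $\partial_0(2\sqrt q\,\theta)$. Hence (\ref{EH}) gives
\[
\int L\,d^{D-1}x=\int L_{\rm ADM}\,d^{D-1}x+\frac{dF}{dt},\qquad
F=2\int\sqrt q\,q^{ij}e_{aj}\,\partial_in^a\,d^{D-1}x .
\]
The momenta of $e^a{}_i$ are then $\delta F/\delta e^a{}_i+2\pi^{ij}e_{aj}$, with $\pi^{ij}$ the ADM momentum.

The primary Hamilton-Jacobi equations say that the principal functional does not depend on $N$ and $N^i$, and that its difference with $F$ is invariant under local Lorentz transformations. Locally it is therefore $F+\mathcal W[q_{ij}]$. The remaining equations are those of Peres \cite{Pe},
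\begin{equation}
\nabla_j\pi^{ij}=0,\qquad \mathcal G(\pi,\pi)=q\,\big(R(q)-2\Lambda\big),\qquad \pi^{ij}=\frac{\delta\mathcal W}{\delta q_{ij}},
\label{peres}
\end{equation}
where $\mathcal G(\pi,\pi')=\pi^{ij}\pi'_{ij}-\pi^i{}_i\pi'^j{}_j/(D-2)$. They put no restriction on $n^a$. Thus the time gauge, in which $F=0$, is a choice and does not follow from integrability, as was tentatively expected in \cite{PPRT}.

Call a solution \emph{local} if $\pi^{ij}(x)$ is a smooth function of $x$ and of the derivatives of $q_{kl}$ at $x$ up to a finite order $r$. We may take $r\geq2$. Suppose that such a solution exists on an open set of smooth metrics. Then (\ref{peres}) holds identically on an open set of values of these derivatives. Let $M_\xi$ be the principal symbol of the linearization of $\pi^{ij}$. It is a polynomial of degree $r$ in the covector $\xi$, and $M_\xi h$ is the derivative of $\pi$ along the line
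\begin{equation}
\partial_{i_1}\cdots\partial_{i_r}q_{kl}\;\longrightarrow\;\partial_{i_1}\cdots\partial_{i_r}q_{kl}+t\,\xi_{i_1}\cdots\xi_{i_r}h_{kl}.
\label{line}
\end{equation}

The linearization is the second variation of $\mathcal W$, so it is formally self-adjoint. This has two standard consequences \cite{AD}. At order $r$, self-adjointness gives $M_\xi^T=(-1)^rM_\xi$. At order $r-1$, it expresses the total divergence of the leading coefficients through coefficients which contain at most $r$ derivatives of $q_{kl}$. The derivatives of order $r+1$ must then cancel in this divergence. Contracting with $\xi$, this says that $M_\xi$ is constant along (\ref{line}), so $\pi$ is affine in $t$.

The terms of order $r+1$ in the momentum constraint give $\xi_j(M_\xi h)^{ij}=0$. Since $R(q)$ is also affine along (\ref{line}), the coefficient of $t^2$ in the Hamiltonian constraint gives $\mathcal G(M_\xi h,M_\xi h)=0$. On tensors transverse to $\xi\neq0$, which live in $D-2$ dimensions, $\mathcal G$ is the squared norm of the trace-free part. Hence $M_\xi h$ is proportional to
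\[
\Xi^{ij}=|\xi|^2q^{ij}-\xi^i\xi^j .
\]
By the symmetry of $M_\xi$, it follows that $M_\xi$ is a multiple of $\Xi\otimes\Xi$.

We have $\mathcal G(\pi,\Xi)=-\pi^{ij}\xi_i\xi_j$. Moreover, the derivative of $R(q)$ along (\ref{line}) is $-\Xi^{ij}h_{ij}$ if $r=2$, and zero if $r>2$. The coefficient of $t$ in the Hamiltonian constraint therefore gives
\begin{equation}
2\,\pi^{ij}\xi_i\xi_j\;M_\xi=\delta_{r2}\;q\;\Xi\otimes\Xi .
\label{symb}
\end{equation}

If $r>2$, this polynomial identity shows that $\pi$ vanishes on the open set where $M\neq0$. But then $M=0$ there too, so the set is empty and $r$ can be lowered. We are left with $r=2$.

In this case (\ref{symb}) shows that the quadratic form $\pi^{ij}\xi_i\xi_j$ has no zero with $\xi\neq0$. As $D-1\geq2$, it is irreducible over the reals. Contracting (\ref{symb}) four times with a fixed covector $\zeta\neq0$, we see that it divides the square of $|\xi|^2|\zeta|^2-(\xi\cdot\zeta)^2$. This nonzero quadratic form in $\xi$ is then a constant multiple of $\pi^{ij}\xi_i\xi_j$. That is impossible, since it vanishes at $\xi=\zeta$.

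\begin{theorem}
For every $D\geq3$ and every $\Lambda$, the canonical Hamilton-Jacobi equations of vacuum TEGR have no real local solution on any open set of configurations.
\end{theorem}

In particular, a real gradient expansion of the type introduced in \cite{PSS} cannot terminate in vacuum, or sum to a local expression. The closest result known to us is Torre's proof that vacuum gravity has no local observables \cite{To}, which concerns functionals on phase space.

\section{Final remarks}

The earlier Hamilton-Jacobi treatments of TEGR established its equations and their integrability conditions. We have solved the covariant equations completely, with no condition on the tetrad. The Lorentz frame enters the solution only through an arbitrary flat connection, and what is left is the superpotential equation (\ref{sup}). For $D\geq4$ no family of solutions, however many parameters it contains, reproduces a nonzero Weyl tensor. Any semiclassical limit which leads to real smooth solutions of (\ref{HJ1}) and (\ref{HJ2}) is subject to the same restriction.

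The obstruction is not a property of Einstein's equations alone. When $\Lambda=0$, Rosen's Lagrangian \cite{Ro}, built on any Ricci-flat background, differs from the vacuum Lagrangian (\ref{L}) by a divergence. It is quadratic in the difference of the two Levi-Civita connections, and so vanishes to second order on the background. The vector density in that divergence, however, contains derivatives of the tetrad. Theorem 2 shows that this dependence cannot be avoided when the background is curved. A covariant Hamilton-Jacobi description of gravitational waves or black holes in TEGR must therefore use more general equivalent Lagrangians, such as those of Lepage's theory \cite{Ka}.

Our proofs use the reality of the principal function and the Lorentzian signature. We have not treated complex solutions, gauge fields or spinors as sources, or the analogue of Theorem 3 for $D>4$.

\end{document}
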